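# A short proof of global bifurcation in symmetric Newtonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gołębiewska, Rybicki and Stefaniak proved that global continua of periodic solutions of an $S^1$-symmetric Newtonian system bifurcate, at every resonance, from a possibly degenerate equilibrium with nonzero equivariant gradient degree. We give a short proof based on the classical integer-valued fixed point index. A gradient descent step acts on the orbit space, and its fixed points there are exactly the critical orbits. The bifurcation is then detected by the Euler characteristic of a weighted projective space.

## 1. Introduction

Let $V$ be a finite-dimensional orthogonal representation of a torus $\Gamma$, for instance $\Gamma=S^1$. Let $\Omega\subset V$ be open and invariant, and let $U\in C^2(\Omega,\mathbb R)$ be invariant with finitely many critical points. These points are fixed by $\Gamma$, because orbits are connected. Put $\mathbb T=\mathbb R/2\pi\mathbb Z$ and consider

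$$\ddot u+\lambda^2U'(u)=0,\qquad (u,\lambda)\in\mathcal X:=C(\mathbb T,\Omega)\times(0,\infty).\tag{1}$$

Let $\mathcal N\subset\mathcal X$ be the set of nonconstant solutions, and $\overline{\mathcal N}$ its closure in $\mathcal X$. For a critical point $a$ of $U$, put

$$\Lambda(a)=\{n/\beta:\ n=1,2,\dots,\ \beta>0,\ \beta^2\in\sigma(U''(a))\}.$$

### The hypothesis

Let $B$ be an open ball about a critical point $u_0$, whose closure lies in $\Omega$ and contains no other critical point. We recall the definition of Gęba's degree $\deg^\nabla_\Gamma(-U',B)$; see [Ge] or [K, §2].

There is a path $\psi_s$, $0\le s\le1$, of invariant functions near $\overline B$, without critical points on $\partial B$, from $\psi_0=-U$ to a *special Morse function* $\psi=\psi_1$. This means that $\psi$ is $C^2$ and, at each critical point $b\in B$:

* the orbit $\Gamma b$ is nondegenerate, that is, $\ker\psi''(b)=T_b(\Gamma b)$;
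* the stabilizer $\Gamma_b$ acts trivially on the negative space of $\psi''(b)$.

Let $m(b)$ be the dimension of that negative space. The degree is the finitely supported family of integers

$$\mathfrak n_L=\sum_{\text{critical orbits }\Gamma b\subset B,\ \Gamma_b=L}(-1)^{m(b)},\tag{2}$$

indexed by the closed subgroups $L\subset\Gamma$. We may take the path continuous in $C^2$: smooth it with a radial mollifier and rejoin its endpoints by segments. We use nothing about this degree except its definition.

**Theorem.** *Suppose that $\deg^\nabla_\Gamma(-U',B)\ne0$ and $\lambda_0\in\Lambda(u_0)$. Then $(u_0,\lambda_0)\in\overline{\mathcal N}$. Its connected component in $\overline{\mathcal N}$ is either noncompact or contains a point $(u_1,\lambda_1)$, where $u_1\neq u_0$ is another critical point of $U$.*

### Previous results

Global bifurcation of periodic orbits from nondegenerate equilibria goes back to Alexander and Yorke [AY]. Dancer and Rybicki [DR] treated degenerate equilibria with nonzero Brouwer index.

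The best previous result under the present hypothesis is Theorem 3.1 of Gołębiewska, Rybicki and Stefaniak [GRS]. It is the theorem above for $\Gamma=S^1$, with a growth condition on $U'$ and with the weaker second alternative $(u_1,\lambda_1)\ne(u_0,\lambda_0)$. They show by an example that the hypothesis can hold when the Brouwer index is zero. I know of no proof other than theirs.

### What is new

The contribution is the proof. It uses no result of [GRS], and it replaces the ingredients of that paper as follows.

| In [GRS] | Here |
|---|---|
| The infinite-dimensional $T^2$-equivariant gradient degree, its product formula and its global bifurcation theorem | The ordinary fixed point index in finite dimensions, and a direct count |
| Multiplication in the Euler ring of $T^2$, the degree of $-\mathrm{Id}$ and its invertibility, lemmas on subgroup intersections, and a split into two cases | One Euler characteristic (Lemma 2), with no cases |
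| The equivariant splitting lemma | A straight-line homotopy |
| A cited necessary condition for bifurcation, and a comparison of the $H^1$ and uniform topologies | One compactness lemma (Lemma 4) |

At no extra cost, the proof removes the growth condition, covers all tori, and shows that a compact continuum must reach a *different* equilibrium. In particular, if $u_0$ is the only equilibrium, all these continua are noncompact. This is [GRS, Theorem 4.8] without its additional conditions on the coefficients of the degree.

Several ingredients are classical. Euler characteristics and fixed point indices of orbit spaces appear in [tD] and [Dz]. Restriction to loops with a spatio-temporal symmetry is standard; see [MRS]. The final separation and counting argument follows Rabinowitz [R].

## 2. Counting critical orbits

We use the fixed point index on a Euclidean neighbourhood retract (ENR) $Y$; see [Do, VII.5–6]. Let $g$ be a continuous map from an open subset of $Y$ to $Y$, and let $F$ be a compact, relatively open subset of its fixed point set. The integer $\operatorname{ind}(g,F)$ depends only on $g$ near $F$ and has these properties.

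* **(I1)** It is additive in $F$ and multiplicative under products of maps.
* **(I2)** Let $g_s$ be a homotopy over a compact interval, and let $F$ be compact and open in $\{(y,s):g_s(y)=y\}$. Then $\operatorname{ind}(g_s,F_s)$ is constant, where $F_s$ is the slice of $F$ at $s$.
* **(I3)** If $g$ takes its values in an ENR $Y'\subset Y$, then $g$ and $g|_{Y'}$ have the same index.
* **(I4)** The identity of a compact ENR has index equal to its Euler characteristic $\chi$. The map $x\mapsto2x$ of $\mathbb R^m$ has index $(-1)^m$.

Let $E$ be a finite-dimensional orthogonal representation of a compact Lie group $G$. The orbit space $E/G$ is an ENR [tD, §5.2]; indeed, invariant polynomials embed it as a closed semialgebraic set.

Let $f$ be an invariant $C^2$ function on an invariant open subset of $E$. For $x$ in a given compact set and all small $\varepsilon>0$, Taylor's formula gives

$$f(x-\varepsilon X)\le f(x)-\tfrac\varepsilon2|X|^2\qquad\text{whenever }\langle\nabla f(x),X\rangle\ge|X|^2.\tag{3}$$

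The descent step $x\mapsto x-\varepsilon\nabla f(x)$ is equivariant, so it induces a map $T$ on the orbit space. Since $f$ is constant on orbits, (3) shows that, on the given compact set, *the fixed points of $T$ are exactly the critical orbits of $f$*.

For a compact invariant set $Z$ that is open in the critical set of $f$, define

$$i_G(f,Z)=\operatorname{ind}(T,Z/G).$$

This is additive in $Z$. By (I2), it is independent of small $\varepsilon$ and has the following property.

**Continuation.** Let $f_s$ be a path of invariant functions over a compact interval, continuous in $C^2$ on compact sets. If $Z$ is compact, invariant and open in $\{(x,s):\nabla f_s(x)=0\}$, then $i_G(f_s,Z_s)$ is constant.

Write $e(E/G)$ for the index at the origin of the doubling map $[x]\mapsto[2x]$ of $E/G$.

**Lemma 1.** *Let $Gz$ be a nondegenerate critical orbit of $f$, and let $E_-$ be the negative space of $f''(z)$. Then $i_G(f,Gz)=e(E_-/G_z)$.*

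*Proof.* Let $\pi$ be the orthogonal projection onto the normal space $N=T_z(Gz)^\perp$. Let $D$ be a small open ball about $z$ in $z+N$. Then $z$ is a nondegenerate critical point of $f|_D$, and its only critical point. By the slice theorem [Br, II.4–5], $D/G_z\to E/G$ is an open embedding.

On $D$, consider the $G_z$-equivariant fields

$$X_s=\pi\nabla f+s(1-\pi)\nabla f,\qquad 0\le s\le1.$$

They vanish only at $z$ and satisfy $\langle\nabla f,X_s\rangle\ge|X_s|^2$. By (3), the maps $D/G_z\to E/G$ induced by $x\mapsto x-\varepsilon X_s(x)$ fix only $[z]$. Since $X_1=\nabla f$ and $X_0=\nabla(f|_D)$, we get $i_G(f,Gz)=i_{G_z}(f|_D,z)$.

By continuation along a segment, we may replace $f|_D$ by its quadratic Taylor polynomial. In coordinates centred at $z$, the descent step is then the linear map $1-\varepsilon f''(z)$ of $N=E_+\oplus E_-$. It contracts the positive space $E_+$ and expands $E_-$. Deform it linearly to $(x_+,x_-)\mapsto(0,2x_-)$. No nonzero orbit is fixed along the way, because $|x_+|$ and $|x_-|$ are constant on orbits. Now apply (I3). ∎

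**Lemma 2.** *If the circle $\mathbb T$ acts orthogonally on a finite-dimensional space $W$ without nonzero fixed vectors, then $e(W/\mathbb T)=1-\frac12\dim W$.*

*Proof.* The case $W=0$ is clear. Otherwise write $W=\mathbb C^d$, with weights $n_1,\dots,n_d\ge1$. Let $\mathbb P\subset W/\mathbb T$ be the image of the unit sphere.

The map $(r_je^{i\phi_j})_j\mapsto(r_je^{in_j\phi_j})_j$ identifies $\mathbb P$ with the quotient of $\mathbb{CP}^{d-1}$ by the finite group $\prod_j\mathbb Z_{n_j}$. The rational cohomology of a finite quotient is the invariant part of the cohomology [Br, Ch. III]. Here the group acts by maps homotopic to the identity, so $\chi(\mathbb P)=\chi(\mathbb{CP}^{d-1})=d$.

Consider the map of $W/\mathbb T$ induced by

$$g(w)=\frac{2w}{\max(1,2|w|)}.$$

Its total index is $1$, by the bounded homotopy $sg$ to a constant. Its fixed point set is $\{0\}\cup\mathbb P$. Near $0$ it is the doubling map, and near $\mathbb P$ it is a retraction onto $\mathbb P$. By (I1), (I3) and (I4), $1=e(W/\mathbb T)+\chi(\mathbb P)$. ∎

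## 3. The index of the equilibrium

Translate so that $u_0=0$. Put $A=U''(0)$, and write $\lambda_0=n/\beta$ with $\beta^2\in\sigma(A)$. The torus $G=\Gamma\times\mathbb T$ acts on loops by $((\gamma,\theta)u)(t)=\gamma u(t+\theta)$.

Choose a subgroup $K\subset\Gamma$ that is **maximal among those with $\mathfrak n_K\neq0$**. Since $\Gamma$ is abelian and commutes with $A$, its elements have a common eigenvector $\xi$ in $\ker(A-\beta^2)\otimes\mathbb C$. Each element of $\Gamma$ acts on the nonzero loop

$$v_0(t)=\operatorname{Re}(e^{int}\xi)$$

as a time shift. Hence the stabilizer $H$ of $v_0$ in $K\times\mathbb T$ projects onto $K$.

Fix an integer $p\ge n$. Let $P_p$ be the Fourier projection onto trigonometric polynomials of degree at most $p$. Let $E$ be the space of such $V$-valued polynomials that are fixed by $H$, with inner product $\frac1{2\pi}\int\langle u,v\rangle\,dt$. It is a representation of $G$. Separating constants from loops of mean zero gives

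$$E=V^K\oplus W,\qquad v_0\in W.$$

Because $H$ projects onto $K$, each element of $K$ acts on $W$ as a time shift. Therefore

$$K\times\mathbb T\ \text{ and }\ \mathbb T\ \text{ have the same orbits in }W.\tag{4}$$

On the loops in $E$ with values in $\Omega$, consider the invariant $C^2$ function

$$f_\lambda(u)=\frac1{2\pi}\int_0^{2\pi}\Big(\tfrac12|\dot u|^2-\lambda^2U(u)\Big)dt.$$

Its gradient is $-\ddot u-\lambda^2P_pU'(u)$; this loop lies in $E$ by equivariance. Its Hessian at $0$, restricted to $W$, is

$$Q_\lambda w=-\ddot w-\lambda^2Aw.$$

The commuting symmetric operators $-d^2/dt^2$ and $A$ preserve $W$. So $Q_\lambda$ is diagonal in a basis independent of $\lambda$, with entries of the form $k^2-\lambda^2\alpha$, where $k\ge1$ and $\alpha\in\sigma(A)$. In particular, $Q_\lambda$ is invertible for $\lambda\notin\Lambda(0)$, and an entry can cross zero only downwards. If $\nu(\lambda)$ denotes the number of negative entries, then for each $\mu>0$ and small $\eta>0$,

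$$\nu(\mu+\eta)-\nu(\mu-\eta)=\dim\ker Q_\mu.\tag{5}$$

**Proposition 3.** *For $\lambda\notin\Lambda(0)$, the origin is an isolated critical point of $f_\lambda$, and*

$$i_G(f_\lambda,0)=\mathfrak n_K\big(1-\tfrac12\nu(\lambda)\big).$$

*Proof.* Put $q(w)=\frac12\langle Q_\lambda w,w\rangle$. For $a\in V^K$, $w\in W$ and $0\le s\le1$, let

$$h_s(a,w)=(1-s)f_\lambda(a+w)+s\big(q(w)-U(a)\big).$$

We have $\nabla_wh_s(a,0)=0$ and $D_w^2h_s(0,0)=Q_\lambda$. Hence $\nabla_wh_s(a,w)=Q_\lambda w+o(|w|)$ as $(a,w)\to0$, uniformly in $s$. A critical point of $h_s$ near the origin therefore has $w=0$. Since $\nabla_ah_s(a,0)$ is a negative multiple of $U'(a)$, it also has $a=0$. By continuation, we may replace $f_\lambda$ by $-U(a)+q(w)$.

Next, continue along $\psi_s(a)+q(w)$ on $(B\cap V^K)\times W$. Since $\nabla\psi_s$ preserves $V^K$, the critical points are the pairs $(b,0)$ with $b\in B\cap V^K$ and $\nabla\psi_s(b)=0$. They form a compact family, because $\psi_s$ has no critical points on $\partial B$. Thus $i_G(f_\lambda,0)$ is the sum of the indices of the critical orbits of $\psi(a)+q(w)$.

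Each of these orbits is nondegenerate. The stabilizer of $(b,0)$ is $L\times\mathbb T$, where $L=\Gamma_b\supseteq K$. The negative space of the Hessian is $\mathbb R^{m(b)}\oplus W_-$, where $W_-$ is the negative space of $Q_\lambda$. The stabilizer acts trivially on the first summand, since $\psi$ is special. By Lemma 1, (I1) and (I4), the orbit has index $(-1)^{m(b)}e\big(W_-/(L\times\mathbb T)\big)$. Summing and using (2),

$$i_G(f_\lambda,0)=\sum_{L\supseteq K}\mathfrak n_L\,e\big(W_-/(L\times\mathbb T)\big).$$

By maximality of $K$, only the term $L=K$ remains. By (4) it equals $\mathfrak n_K\,e(W_-/\mathbb T)$, and Lemma 2 finishes the proof. ∎

## 4. Proof of the theorem

Put $P_\infty=\mathrm{id}$. For $1\le p\le\infty$, let $S_p$ be the set of $(u,\lambda)\in\mathcal X$, with $u$ of class $C^2$, such that

$$\ddot u+\lambda^2P_pU'(u)=0,\qquad \ddot v+\lambda^2P_p\big(U''(u)v\big)=0\tag{6}$$

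for some nonzero $C^2$ loop $v$ of mean zero. This set is $G$-invariant.

Every nonconstant solution of the first equation belongs to $S_p$: take $v=\dot u$. By Fourier expansion, a constant solution $(a,\lambda)$ belongs to $S_p$ exactly when $k^2/\lambda^2\in\sigma(U''(a))$ for some integer $1\le k\le p$. In particular,

$$S:=S_\infty=\mathcal N\cup\mathcal R,\qquad \mathcal R=\{(a,\lambda):U'(a)=0,\ \lambda\in\Lambda(a)\},$$

and $\mathcal R$ is locally finite.

Call a subset of $\mathcal X$ *confined* if all the values $(u(t),\lambda)$ of its elements lie in one compact subset of $\Omega\times(0,\infty)$.

**Lemma 4.** *If $p_j\to p\le\infty$, then every confined sequence $(u_j,\lambda_j)\in S_{p_j}$ has a subsequence converging in $\mathcal X$ to a point of $S_p$.*

*Proof.* Normalize the corresponding loops $v_j$ by $\|v_j\|_{L^2}=1$. The projections $P_{p_j}$ have norm one on $L^2$, so (6) bounds $u_j$ and $v_j$ in $H^2$. Pass to a subsequence along which $\lambda_j$ converges and $u_j,v_j$ converge uniformly. Since $P_{p_j}\to P_p$ strongly on $L^2$, the limits satisfy (6) weakly, and hence classically. The limit of $v_j$ has mean zero and norm one. ∎

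Taking all $p_j=\infty$ shows that $S$ is closed in $\mathcal X$ and locally compact. Let $C$ be the component of $(0,\lambda_0)$ in $S$, and let

$$\mathcal T'=\{(a,\lambda):U'(a)=0,\ a\ne0,\ \lambda>0\}.$$

It suffices to prove that **$C$ is noncompact or meets $\mathcal T'$**. Indeed, $C$ is then not a single point. The points of $S\setminus\overline{\mathcal N}$ are isolated in $S$, so $C\subset\overline{\mathcal N}\subset S$. Thus $C$ is the component in the theorem.

Suppose instead that $C$ is compact and misses $\mathcal T'$.

**Step 1: pass to finite dimensions.** A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighbourhoods (the Šura-Bura lemma). So there is a compact set $Z$, open in $S$, which contains $C$ and misses $\mathcal T'$. It is invariant because $G$ is connected.

Let $\mathcal O$ be the open $\delta$-neighbourhood of $Z$ in the uniform metric. It is invariant. For small $\delta$, its closure is confined and misses the closed set $(S\setminus Z)\cup\mathcal T'$. In particular, $S\cap\partial\mathcal O=\emptyset$. By Lemma 4, we can fix a finite $p\ge n$ with $S_p\cap\partial\mathcal O=\emptyset$. Then $S_p\cap\mathcal O$ is compact, again by Lemma 4.

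Use this $p$ in Section 3, and put

$$\Sigma=\{(u,\lambda)\in\mathcal O:\ u\in E,\ \nabla f_\lambda(u)=0\},\qquad \Sigma^*=S_p\cap\mathcal O\cap(E\times\mathbb R).$$

The set $\Sigma$ is open in the critical set of the family $f_\lambda$, and its subset $\Sigma^*$ is compact. Both are invariant. They agree off the line $\{u=0\}$, because $\mathcal O$ misses $\mathcal T'$. The set

$$M=\{\mu:(0,\mu)\in\Sigma^*\}\subset\Lambda(0)$$

is finite and contains $\lambda_0$.

**Step 2: count.** Over a compact interval disjoint from $M$, the compact set $\Sigma^*$ coincides with the relatively open set $\Sigma\cap\{u\ne0\}$. By continuation,

$$c(\lambda)=i_G(f_\lambda,\Sigma^*_\lambda)$$

is defined and constant on each component of $(0,\infty)\setminus M$. It vanishes for small and for large $\lambda$, where $\Sigma^*_\lambda$ is empty. So its jumps add up to zero.

For $\mu\in M$, choose $J=[\mu-\eta,\mu+\eta]$ so short that $\{0\}\times J\subset\mathcal O$ and $J\cap\Lambda(0)=\{\mu\}$. Over $J$, the set $\Sigma$ is the union of $\Sigma^*$ and $\{0\}\times J$, and is therefore compact. By continuation and additivity, $c(\lambda)+i_G(f_\lambda,0)$ has the same value at both ends of $J$. Proposition 3 and (5) give

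$$c(\mu+\eta)-c(\mu-\eta)=\tfrac12\,\mathfrak n_K\dim\ker Q_\mu.$$

Adding the jumps, we obtain

$$\mathfrak n_K\sum_{\mu\in M}\dim\ker Q_\mu=0.$$

But $\mathfrak n_K\ne0$, $\lambda_0\in M$, and $0\ne v_0\in\ker Q_{\lambda_0}$. This contradiction proves the theorem. ∎
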